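# Completing the Nash Folk Theorem with Discounting

Claude

*Autonomous unpublished manuscript*

**Abstract.** With three or more players, the Nash folk theorem with discounting assumes that some feasible payoff gives every player strictly more than his minmax. Forges, Mertens and Neyman (1986) showed that its conclusion can fail otherwise. This paper settles the remaining games. I show that the set of Nash equilibrium payoffs converges in every finite repeated game as the discount factor tends to one, and I give an explicit procedure for the limit. Convergence extends, for Nash and subgame-perfect equilibrium, to all stochastic games whose state follows an exogenous irreducible Markov chain. It does not extend to all irreducible stochastic games: in a two-state game with transition probabilities arbitrarily close to one half, neither payoff set converges, even with public randomization.

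## 1 Introduction

The best-known result on repeated games says that patient players can sustain almost any outcome. Let $E_\delta$ be the set of Nash equilibrium payoffs of a finite game repeated with discount factor $\delta$. Let $V^*$ be the set of feasible payoffs that give each player at least his minmax. The folk theorem with discounting (Sorin, 1986; Mertens, Sorin and Zamir, 2015, Chapter IV) states:

> *If there are two players, or if some feasible payoff gives every player strictly more than his minmax, then $E_\delta$ converges to $V^*$ as $\delta\to1$.*

With three or more players, the hypothesis fails in simple situations. One player may be able to secure his best payoff on his own. Two players may be engaged in a zero-sum contest whose value the others cannot affect. Forges, Mertens and Neyman (1986) showed that the conclusion can then fail too. Their example raises two questions that, to my knowledge, have remained unanswered. Does $E_\delta$ converge in every finite game? If it does, what is the limit?

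There is a similar gap for stochastic games. The limit theorems for irreducible games assume a full-dimensional payoff set, while the known examples of divergence with observed states use absorbing states. This leaves open whether irreducibility alone guarantees a limit. The goal of this paper is to answer all three questions.

**Repeated Games.** Section 3 shows that the limit always exists. A player who receives his minmax in every equilibrium can be neither rewarded nor punished, so he plays a static best reply on the equilibrium path. This restricts the action profiles available to the others, and may force some of them to randomize. A player who randomizes must be indifferent, which restricts payoffs further and can push more players down to their minmax.

With $n$ players, this process stops within $n+1$ rounds, at a set $Q^*$. Theorem 1 shows that $Q^*$ contains $E_\delta$ for every $\delta$ and is its limit. The theorem makes no assumption on payoffs and needs neither public randomization nor observable mixtures.

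**Stochastic Games.** Section 4 asks how far this conclusion extends. Theorem 2 shows that both Nash and subgame-perfect payoffs converge whenever the state follows an irreducible Markov chain that the players cannot influence. No dimension condition is needed.

Theorem 3 shows that the slightest influence over the state can destroy convergence. The example has two states, and every transition probability is close to one half. One player can obtain a positive equilibrium payoff if and only if some power of $\delta$ equals $1/2$. Thus full dimensionality, which is known to be unnecessary for convergence with one state, cannot be dropped with two.

### 1.1 Related Literature

First, the paper belongs to the literature on folk theorems in degenerate games. For subgame-perfect equilibrium, Abreu, Dutta and Smith (1994) and Wen (1994) weaken the dimension condition of Fudenberg and Maskin (1986). Fudenberg, Levine and Takahashi (2007), the closest earlier work, characterize the limit of perfect public equilibrium payoffs without any such condition. I use their method of passing repeatedly to a smaller subspace, and my bounds for players with proportional payoffs adapt their effective minmax.

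Their theorem does not give the Nash limit, because it requires punishments to be equilibria. Section 2 gives a game in which the Nash limit, the perfect limit and $V^*$ all differ. González-Díaz (2006) studies the Nash folk theorem for finitely repeated games.

Second, the proofs use tools developed for games with short-run players. The bound given by the worst action in a player's support is due to Fudenberg, Kreps and Maskin (1990). Directional scores and transfers along hyperplanes come from Fudenberg and Levine (1994) and Fudenberg, Levine and Maskin (1994). The observation that a player held at his minmax is myopic underlies the example of Forges, Mertens and Neyman. Liu (2020) applies it iteratively in repeated matching markets, recomputing the constraints on the remaining players after each step, as I do here.

Third, the paper contributes to the theory of stochastic games. Dutta (1995), Fudenberg and Yamamoto (2011), and Hörner, Sugaya, Takahashi and Vieille (2011) prove limit theorems under full dimensionality. Like the last of these papers, I work with blocks of periods. I control continuation payoffs across blocks by the projection argument of Blackwell (1956).

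Renault and Ziliotto (2020) give the first examples of divergence, and the condition $\delta^N=1/2$ appears in them. Those examples have absorbing states and, as the authors note, are not robust to a public randomization device. A further example in their 2014 working paper is robust to such a device but has hidden states. The game in Theorem 3 has observed states and strictly positive transitions.

## 2 Example

This section uses two small games to illustrate the forces that determine the limit. The first is a variant of the game of Forges, Mertens and Neyman.

**Three Different Sets.** Players 1 and 2 play matching pennies, with actions $H,T$ and payoffs $\pm1$. Player 3 chooses In or Out. He receives 4 if he plays In and both pennies show $H$, and 0 otherwise. All minmax payoffs are 0, and
$$V^*=\{(0,0,x):0\le x\le2\}.$$

Players 1 and 2 can each secure 0, and their payoffs sum to 0. In a Nash equilibrium, their continuation payoffs are therefore 0 at every history on the path. The future gives them no incentives, so both mix evenly, and player 3 obtains at most 1.

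Player 3 can be made to accept less. Let him alternate between Out and In, and let the others switch to $(T,T)$ forever if he deviates. He complies when patient. Varying the frequency of In shows that his Nash payoffs converge to $[0,1]$. In a subgame-perfect equilibrium the pennies are mixed evenly after every history, so his payoff is exactly 1.

**Myopia Can Spread.** Now let players 1, 2 and 3 choose $a_1,a_2,e\in\{0,1\}$, and let player 4 have no choice. Payoffs are
$$u_1=-u_2=(a_1-a_2)(2e-1),\qquad u_3=a_1-e,\qquad u_4=e.$$
All minmax payoffs are again 0. The set $V^*$ is the triangle with $x_1=x_2=0$, $x_3,x_4\ge0$ and $x_3+x_4\le1$.

As before, players 1 and 2 are myopic. Player 1 therefore chooses $a_1=1$ only if $e=1$ has probability at least $1/2$. So in every period on the path, some action in player 3's support yields him at most 0. He is willing to choose such an action in every period, and hence his equilibrium payoff is 0.

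But now player 3 is held at his minmax as well. He becomes myopic and chooses $e=0$, which leaves player 4 with 0. Thus $E_\delta=\{0\}$ for every $\delta$.

**Takeaway.** It is not enough to find the players who are at their minmax throughout $V^*$. Their behavior restricts the others, and the restrictions must be recomputed until nothing changes.

## 3 Repeated Games

### 3.1 Model

**Stage Game.** Each player $i\in\{1,\dots,n\}$ has a finite action set $A_i$. Payoffs $u:A\to\mathbb R^n$, where $A=\prod_iA_i$, are extended to independent mixtures $\alpha\in\prod_i\Delta(A_i)$. Player $i$'s minmax is
$$v_i=\min_{\alpha_{-i}}\max_{a_i}u_i(a_i,\alpha_{-i}),$$
and $V^*=\{x\in\operatorname{co}u(A):x\ge v\}$. Fix a static Nash equilibrium $\alpha^0$ and subtract constants so that $u(\alpha^0)=0$. Then $v\le0$.

**Repeated Game.** The stage game is played at $t=0,1,\dots$. Realized actions are public, but mixtures are not. Payoffs are $(1-\delta)\,\mathbb E\sum_t\delta^tu(a_t)$, with $0<\delta<1$. Limits of sets are taken in the Hausdorff distance.

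Every result below holds both with and without a public randomization device at the start of each period. The upper bounds allow such a device, and the constructions do not use one.

### 3.2 The Reduction Sequence

Let $X$ be a linear subspace of $\mathbb R^n$, thought of as a set known to contain all continuation payoffs on the path.

- Player $i$ is *frozen* if $x_i=0$ for all $x\in X$.
- Player $i$ is *myopic* if he is frozen and $v_i=0$.
- Unfrozen players $i$ and $j$ are *linked* if $x_j=\kappa_{ij}x_i$ on $X$ for some constant $\kappa_{ij}$, necessarily nonzero. Each unfrozen player is linked to himself.

**Definition 1.** A mixed profile $\alpha$ is *admissible* for $X$ if

1. $u(\alpha)\in X$;
2. $u_i(a_i,\alpha_{-i})=0$ for every frozen $i$ and every $a_i\in\operatorname{supp}\alpha_i$; and
3. $u_i(a_i,\alpha_{-i})\le0$ for every myopic $i$ and every $a_i\in A_i$.

Let $\mathcal A(X)$ be the set of admissible profiles, and let $F(X)=\operatorname{co}u(\mathcal A(X))$. For an unfrozen player $i$, define
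$$R_i(\alpha)=\big\{u_j(a_j,\alpha_{-j})/\kappa_{ij}:\ j\text{ linked to }i,\ a_j\in\operatorname{supp}\alpha_j\big\},$$
$$\underline b_i=\inf_{\alpha\in\mathcal A(X)}\max R_i(\alpha),\qquad \overline b_i=\sup_{\alpha\in\mathcal A(X)}\min R_i(\alpha).$$
These bounds record the cost of keeping randomizing players indifferent. The payoffs that survive are
$$Q(X)=\big\{x\in F(X):\ x\ge v,\ \text{ and }\ \underline b_i\le x_i\le\overline b_i\text{ for every unfrozen }i\big\}.$$
The set $\mathcal A(X)$ is compact and contains $\alpha^0$. Hence $Q(X)$ is a compact convex subset of $X$ that contains 0.

**Definition 2.** The *reduction sequence* is given by $X_0=\mathbb R^n$ and $X_{m+1}=\operatorname{span}Q(X_m)$. Let $X^*$ be the first $X_m$ with $X_{m+1}=X_m$, and let $Q^*=Q(X^*)$.

The subspaces are nested, so the sequence stops at some $m\le n$. The first round gives $Q(X_0)=V^*$. In the second game of Section 2, the successive sets are a triangle, a segment and a point.

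### 3.3 The Limit Set

**Theorem 1.** *In every finite repeated game:*

1. *$E_\delta\subseteq Q^*$ for every $\delta$; and*
2. *for every compact subset $K$ of the relative interior of $Q^*$, there is $\underline\delta<1$ such that $K\subseteq E_\delta$ for all $\delta>\underline\delta$.*

*In particular, $E_\delta$ converges to $Q^*$ as $\delta\to1$.*

The first part follows by induction along the reduction sequence. If all continuation payoffs on the path lie in $X$, then only admissible profiles are played, and those payoffs lie in $Q(X)$.

The second part uses the fact that $Q^*$ has an interior point in $X^*$. Near such a point, continuation payoffs can be moved in every direction of $X^*$, and these movements keep randomizing players indifferent. Every player who is not myopic is strictly above his minmax there, so the threat of being minmaxed keeps him within the prescribed support. Myopic players need no threat.

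The theorem yields an exact test for the classical conclusion.

**Observation 1.** *$E_\delta$ converges to $V^*$ if and only if $Q(X_1)=V^*$.*

When the test fails, the limit need not be a polytope. It is always semi-algebraic, that is, described by finitely many polynomial inequalities. Nothing more can be said about its shape.

**Observation 2.** *The set $Q^*$ is compact, convex and semi-algebraic. Conversely, for every nonempty compact convex semi-algebraic set $C\subseteq\mathbb R^k$, there is a finite game with $E_\delta=\{0\}\times C$ for every $\delta$.*

## 4 Stochastic Games

### 4.1 The Setup

Now let stage payoffs $u(s,a)$ depend on a publicly observed state $s$ in a finite set $S$. The next state is drawn from $P(\cdot\mid s,a)$. Write $E_\delta(s)$ and $E'_\delta(s)$ for the Nash and subgame-perfect payoff sets from initial state $s$. The game is *irreducible* if every stationary strategy profile induces an irreducible chain. States are *exogenous* if $P$ does not depend on $a$.

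Suppose that states are exogenous and irreducible, with invariant distribution $\pi$. Fix a static equilibrium $\alpha^0(s)$ in each state, and normalize $u(s,\alpha^0(s))=0$. This shifts discounted payoffs by a vector that is independent of strategies and converges as $\delta\to1$.

Let $v_i(s)\le0$ be the stage minmax in state $s$, and let $\bar v=\sum_s\pi(s)v(s)$. A frozen player is now myopic if $\bar v_i=0$, which means that $v_i(s)=0$ for every $s$. Define $\mathcal A_s(X)$, $F_s(X)$, $\underline b_i(s)$ and $\overline b_i(s)$ state by state as in Section 3.2. Let $Q(X)$ be the set of $x\in\sum_s\pi(s)F_s(X)$ such that $x\ge\bar v$ and
$$\sum_s\pi(s)\,\underline b_i(s)\le x_i\le\sum_s\pi(s)\,\overline b_i(s)\quad\text{for every unfrozen }i.$$
Definition 2 then produces a set $Q^*$.

### 4.2 When Does the Limit Exist?

**Theorem 2.** *Suppose that states are exogenous and irreducible. For every initial state $s$, the set $E_\delta(s)$ converges to $Q^*$. The set $E'_\delta(s)$ also converges, and its limit does not depend on $s$.*

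The perfect limit is computed by a variant of the reduction sequence, given in Appendix A.1.4.

Exogeneity matters because it allows the same static equilibrium payoff, zero, to be used in every state. Each restriction on payoffs is then a weighted sum of terms of one sign. If the sum vanishes under $\pi$, every term vanishes, and so does the sum under the discounted weights. A player who is frozen in the limit is therefore frozen at every discount factor.

The next result shows that the conclusion fails without exogeneity.

**Theorem 3.** *For every $\varepsilon\in(0,1/2)$, there is a stochastic game with two states and six players, in which every transition probability is within $\varepsilon$ of $1/2$, such that from either initial state:*

1. *if $\delta^N=1/2$ for some integer $N\ge1$, some subgame-perfect equilibrium gives player 6 the payoff 1; and*
2. *for every other $\delta$, every Nash equilibrium gives player 6 the payoff 0.*

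*Hence neither $E_\delta(s)$ nor $E'_\delta(s)$ converges.*

The construction is in Appendix A.2. Three features drive it.

*The Counter.* Player 1's continuation payoff, suitably scaled, serves as a counter $x$. Player 6 is paid only in "active" periods, and in these periods the counter must lie in $[1,2]$. In each active period, the counter is either multiplied by $1/\delta$ or, if it equals 2 exactly, sent back to $1/\delta$. Activity can continue forever only if $\delta^{-N}=2$ for some $N$.

*Why Patience Does Not Help.* An action can pay a player $q$ today and take $q$ back in expectation through tomorrow's state. This is worth $(1-\delta)q$, so an infinite stream of such payments is worth only $q$. The entire future then weighs about as much as one period, however patient the players are. This is what lets incentive constraints fix the counter exactly.

*Why Randomization Does Not Help.* A lottery over the date of the reset would ordinarily remove the integer condition. To rule this out, a third player's continuation payoff $y$ satisfies $y\le4-\delta x^2$ in every equilibrium, with equality in active periods. The boundary is strictly concave, so any lottery over the next value of the counter is too costly for him.

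## 5 Conclusion

This paper shows that the discounted Nash equilibrium payoffs of a finite repeated game always have a limit, and computes it. The limit can be smaller than the feasible and individually rational set for two reasons, which reinforce each other: players held at their minmax are myopic, and players who randomize must be indifferent.

The same analysis covers exogenous irreducible states. Once the players can influence the state, even slightly, irreducibility no longer guarantees a limit. The example uses six players. I do not know the smallest number for which divergence is possible, and in particular whether two-player irreducible games always have a limit.

## A Appendix

### A.1 Proof of Theorems 1 and 2

A repeated game is the case of one state, so I work in the normalized setting of Section 4.1. Define
$$\mu_s(s')=(1-\delta)\sum_{t\ge0}\delta^tP^t(s'\mid s),\qquad C_\delta=\max_{s,s'}\frac{\mu_s(s')}{\pi(s')},\qquad v^\delta(s)=\sum_{s'}\mu_s(s')v(s').$$
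Irreducibility gives $\mu_s\to\pi$ as $\delta\to1$. Hence $C_\delta\to1$ and $v^\delta(s)\to\bar v$. With one state, $C_\delta=1$.

Actions do not affect the state. So player $i$ obtains at least $v_i^\delta(s)$ by playing a static best reply in every period, and the others can hold him to this payoff by minmaxing him in every period.

#### A.1.1 Preliminaries

Fix a subspace $X$ and a nonzero $\lambda\in X$. Let $J(\lambda)$ be the set of players $j$ for whom there is a constant $c_j$ with $\lambda\cdot x=c_jx_j$ on $X$. Such a player is unfrozen, and taking $x=\lambda$ gives $c_j\lambda_j=|\lambda|^2$.

For $\alpha\in\mathcal A_s(X)$, define the *score* $k_s(\alpha,\lambda)$ as the smallest of the numbers
$$\lambda\cdot u(s,\alpha)\qquad\text{and}\qquad c_ju_j(s,a_j,\alpha_{-j})\quad\text{for } j\in J(\lambda),\ a_j\in\operatorname{supp}\alpha_j.$$
If $J(\lambda)$ is nonempty, the first number is an average of some of the others, because $u(s,\alpha)\in X$. Let $k_s(\lambda)=\sup_{\alpha\in\mathcal A_s(X)}k_s(\alpha,\lambda)$.

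If $J(\lambda)$ is empty, then $k_s(\lambda)=\max_{x\in F_s(X)}\lambda\cdot x$. If $\lambda\cdot x=cx_i$ on $X$, then $J(\lambda)$ consists of the players linked to $i$, and $c_j=c/\kappa_{ij}$. In that case
$$k_s(\lambda)=c\,\overline b_i(s)\ \text{ if }c>0,\qquad k_s(\lambda)=c\,\underline b_i(s)\ \text{ if }c<0.\tag{1}$$
In either case, the definition of $Q(X)$ gives
$$\max_{x\in Q(X)}\lambda\cdot x\le\sum_s\pi(s)k_s(\lambda).\tag{2}$$

Lemma 1 shows that every score can be attained with transfers that stay in $X$.

**Lemma 1.** *For $\alpha\in\mathcal A_s(X)$ and nonzero $\lambda\in X$, there are $\gamma\in X$ and $z:\operatorname{supp}\alpha\to X$ such that $\lambda\cdot\gamma=k_s(\alpha,\lambda)$, $\lambda\cdot z(a)\le0$ for all $a$, and*
$$u_i(s,a_i,\alpha_{-i})+\mathbb E_\alpha[z_i(a)\mid a_i]=\gamma_i\quad\text{for all } i\text{ and all }a_i\in\operatorname{supp}\alpha_i.\tag{3}$$

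*Proof.* Suppress $s$ and write $J=J(\lambda)$. For $a_j\in\operatorname{supp}\alpha_j$, let $\Delta_j(a_j)=u_j(\alpha)-u_j(a_j,\alpha_{-j})$. This has mean zero under $\alpha_j$, and it vanishes if $j$ is frozen.

Let $\rho=\lambda\cdot u(\alpha)-k(\alpha,\lambda)\ge0$. For $j\in J$ we have $c_j\Delta_j(a_j)\le\rho$. In particular, if $\rho=0$ then $\Delta_j=0$ for $j\in J$.

Let $I$ be the set of unfrozen players outside $J$. For $j\in I$, the functionals $x_j$ and $\lambda\cdot x$ are linearly independent on $X$. So there is $d^j\in X$ with $d^j_j=1$ and $\lambda\cdot d^j=0$. Define
$$\gamma=u(\alpha)-\frac{\rho\lambda}{|\lambda|^2},\qquad z(a)=\sum_{j\in I}\Delta_j(a_j)\,d^j-\frac{\rho\lambda}{|\lambda|^2}\prod_{j\in J}\Big(1-\frac{c_j\Delta_j(a_j)}{\rho}\Big),$$
omitting the last term if $\rho=0$.

Each factor in the product is nonnegative, so $\lambda\cdot z\le0$. The factors are independent and have mean one. Using $d^i_i=1$ for $i\in I$ and $c_i\lambda_i=|\lambda|^2$ for $i\in J$, we obtain for every player $i$
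$$\mathbb E_\alpha[z_i(a)\mid a_i]=\Delta_i(a_i)-\rho\lambda_i/|\lambda|^2.$$
This is (3). Finally, $\lambda\cdot\gamma=\lambda\cdot u(\alpha)-\rho=k(\alpha,\lambda)$. ∎

#### A.1.2 The Upper Bound

Fix $\delta$ and a Nash equilibrium. Let $h_t$ be the history at which period-$t$ actions are chosen, including the current state and any public randomization. Let $\alpha_t$ and $w_t$ be the mixed profile and the continuation payoff at $h_t$. Statements in this subsection hold almost surely on the path.

Player $i$ cannot gain by choosing a particular action in his support and conforming afterwards. Hence
$$w_{t,i}=(1-\delta)u_i(s_t,a_i,\alpha_{t,-i})+\delta\,\mathbb E[w_{t+1,i}\mid h_t,a_i]\quad\text{for }a_i\in\operatorname{supp}\alpha_{t,i}.\tag{4}$$
He also cannot gain by choosing any action and securing his minmax afterwards. Hence
$$w_{t,i}\ge(1-\delta)u_i(s_t,a_i,\alpha_{t,-i})+\delta\sum_{s'}P(s'\mid s_t)v_i^\delta(s')\quad\text{for }a_i\in A_i.\tag{5}$$

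**Lemma 2.** *If $w_t\in X$ for all $t$, then $w_t\in C_\delta Q(X)$ for all $t$.*

*Proof.* The identity $w_t=(1-\delta)u(s_t,\alpha_t)+\delta\,\mathbb E[w_{t+1}\mid h_t]$ gives $u(s_t,\alpha_t)\in X$. Equation (4) gives the second condition of Definition 1, and (5) gives the third. So $\alpha_t\in\mathcal A_{s_t}(X)$.

Consider a history with $s_t=s$. Averaging future stage payoffs, and using (5) with a static best reply, gives
$$w_t\in\sum_{s'}\mu_s(s')F_{s'}(X),\qquad w_t\ge\sum_{s'}\mu_s(s')v(s').\tag{6}$$

Now fix an unfrozen $i$, and choose $\lambda\in X$ with $\lambda\cdot x=\pm x_i$ on $X$. Let $M(s)$ be the essential supremum of $\lambda\cdot w_t$ on the event $s_t=s$, taken over all $t$. It is finite, since payoffs are bounded and every state is reached.

Choose $j\in J(\lambda)$ and $a_j\in\operatorname{supp}\alpha_{t,j}$ that attain the score of $\alpha_t$. Multiply player $j$'s equation (4) by $c_j$. The next state is independent of the actions, so
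$$M(s)\le(1-\delta)k_s(\lambda)+\delta\sum_{s'}P(s'\mid s)M(s').$$
Iterating gives $M(s)\le\sum_{s'}\mu_s(s')k_{s'}(\lambda)$. By (1),
$$\sum_{s'}\mu_s(s')\,\underline b_i(s')\le w_{t,i}\le\sum_{s'}\mu_s(s')\,\overline b_i(s').\tag{7}$$

Each $F_{s'}(X)$ is convex and contains 0. Also $v(s')\le0$ and $\underline b_i(s')\le0\le\overline b_i(s')$. So (6) and (7) remain true when $\mu_s$ is replaced by the larger weights $C_\delta\pi$. This says that $w_t\in C_\delta Q(X)$. ∎

Since $C_\delta Q(X_m)\subseteq X_{m+1}$, induction gives
$$E_\delta(s)\subseteq C_\delta Q(X_m)\quad\text{for every }m.\tag{8}$$
In particular, $E_\delta(s)\subseteq C_\delta Q^*$. This proves the first part of Theorem 1.

#### A.1.3 Constructing Equilibria

Let $X=X^*$. If $X=\{0\}$, playing $\alpha^0(s)$ in every state attains the only point of $Q^*$. Otherwise $Q^*$ has nonempty interior in $X$, because it is convex, contains 0 and spans $X$.

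Let $K$ be a nonempty compact subset of that interior. Taking its convex hull, we may assume that $K$ is convex. Let $B$ be the closed unit ball of $X$, and choose $r>0$ with $K+3rB\subseteq Q^*$. Write $\sigma(\lambda)=\max_{x\in K}\lambda\cdot x$.

A *plan* specifies for each state an admissible profile $\alpha(s)$, a vector $\gamma(s)\in X$ and transfers $z(s,\cdot)$ in $X$ that satisfy (3). Write $\bar\gamma=\sum_s\pi(s)\gamma(s)$.

**Lemma 3.** *There is a finite set of plans such that, for every unit vector $\lambda\in X$, one of them satisfies*
$$\lambda\cdot\big(\bar\gamma-z(s,a)\big)>\sigma(\lambda)+2r\quad\text{for all }s\text{ and all }a\in\operatorname{supp}\alpha(s).\tag{9}$$

*Proof.* By (2), $\sum_s\pi(s)k_s(\lambda)\ge\sigma(\lambda)+3r$. In each state, choose a profile whose score is within $r/2$ of $k_s(\lambda)$, and apply Lemma 1. The resulting plan satisfies (9). These are finitely many strict inequalities between continuous functions of $\lambda$, so the same plan works in a neighborhood of $\lambda$. The unit sphere is compact. ∎

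Because the chain is irreducible, each plan admits a function $\eta:S\to X$ that solves the Poisson equation
$$\gamma(s)-\bar\gamma=\eta(s)-\sum_{s'}P(s'\mid s)\eta(s').\tag{10}$$
Let $L>0$ bound the norms of $\bar\gamma$, $z$ and $\eta$ in all these plans, and the norms of all points of $Q^*$. Fix an integer $T\ge6L/r$. Write $\beta=(1-\delta)/\delta$, and take $\delta$ large enough that $\beta\le r/(25LT^2)$.

**Strategies.** The players keep track of a promise $w_t\in X$, starting from any target $w_0\in K$. Time is divided into blocks of $T$ periods.

At the start of a block, let $x^0$ be the point of $K$ nearest to the current promise $w$. If $w\ne x^0$, the players select a plan that satisfies (9) for $\lambda=(w-x^0)/|w-x^0|$. Otherwise they select any plan in the finite set. Throughout the block they play $\alpha(s_t)$ and update the promise by
$$w_{t+1}=w_t+\beta\big[w_t-\bar\gamma+z(s_t,a_t)+\eta(s_{t+1})-\eta(s_t)\big].\tag{11}$$
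If a player chooses an action outside his support, the others minmax him forever. Play after simultaneous deviations is arbitrary.

**Lemma 4.** *As long as all actions lie in the prescribed supports, $w_t\in K+\tfrac32rB$.*

*Proof.* Number the periods of a block from 0, and suppose that $w_0$ is at distance $\theta\le r$ from $K$. While the promise is in $Q^*$, each step in (11) has length at most $5L\beta$. Since $5LT\beta\le r/2$, induction shows that $w_0,\dots,w_T$ all lie in $K+\frac32rB\subseteq Q^*$.

It remains to show that $w_T$ is within $r$ of $K$. This is immediate if $\theta\le r/2$, so suppose that $\theta>r/2$. We have $\lambda\cdot w_t\le\sigma(\lambda)+\frac32r$ throughout the block. By (9), $\lambda\cdot(w_t-\bar\gamma+z(s_t,a_t))\le-r/2$. The terms in $\eta$ telescope, so
$$\lambda\cdot(w_T-w_0)\le\beta\,(-Tr/2+2L)\le-\beta L.$$
Therefore
$$|w_T-x^0|^2=\theta^2+2\theta\,\lambda\cdot(w_T-w_0)+|w_T-w_0|^2\le\theta^2-r\beta L+(5LT\beta)^2\le\theta^2.\qquad∎$$

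**Incentives.** Equation (11) can be written as
$$\delta w_{t+1}=w_t+(1-\delta)\big[z(s_t,a_t)-\bar\gamma+\eta(s_{t+1})-\eta(s_t)\big].$$
Together with (3) and (10), this shows that the promises satisfy (4). They are also bounded. Hence every strategy of player $i$ that stays within the supports yields exactly $w_{0,i}$.

Now consider player $i$'s first action outside the support, taken in period $t$. If he is myopic, it yields at most 0 now and at most 0 afterwards, and $w_{t,i}=0$.

If he is not myopic, there is $\xi>0$, independent of $\delta$, such that every promise satisfies $w_{t,i}\ge\bar v_i+\xi$. For a frozen player, this holds because $w_{t,i}=0>\bar v_i$. For an unfrozen player, it holds because $w_t+\frac32rB\subseteq Q^*\subseteq\{x:x_i\ge\bar v_i\}$. The deviation yields at most
$$(1-\delta)\max|u_i|+\delta\max_sv_i^\delta(s),$$
which tends to $\bar v_i$. So it is unprofitable for all large $\delta$.

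Thus $K\subseteq E_\delta(s)$ for every $s$ and all large $\delta$. The relative interior of $Q^*$ is dense in $Q^*$, and $C_\delta\to1$. With (8), this proves Theorem 1 and the first statement of Theorem 2.

#### A.1.4 Subgame-Perfect Equilibrium

Make two changes to the definitions.

- Impose the third condition of Definition 1 on all frozen players.
- In the score $k_s(\alpha,\lambda)$, include every $a_j\in A_j$ for those $j\in J(\lambda)$ with $c_j<0$. Define $\underline b_i(s)$ and $\overline b_i(s)$ from the new scores by (1).

The profile $\alpha^0(s)$ is still admissible and still has score zero. So $Q(X)$ retains the properties used above, including (2). Let $Q'$ be the final set of the modified reduction sequence.

*Upper bound.* In a subgame-perfect equilibrium, (4) and (5) hold at every history, and (4) holds with "$\ge$" for actions outside the support. Suppose that continuation payoffs at all histories lie in $X$. The new inequality shows that every frozen player satisfies the third condition of Definition 1. Multiplied by $c_j<0$, it also gives the bound on $\lambda\cdot w_t$ for the actions added to the score. So the proof of Lemma 2 applies, with $M(s)$ the supremum over all histories in state $s$. Hence $E'_\delta(s)\subseteq C_\delta Q'$.

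*Construction.* The proof of Lemma 1 used only $c_j\Delta_j\le\rho$, so it applies to the new score. Extend $z$ to all of $A$ as follows, with $H$ a large constant. If $j$ is the only player outside his support, let
$$z=-Hd^j\ \text{ if }j\in I,\qquad z=-H\lambda\ \text{ if }j\in J(\lambda)\text{ and }c_j>0.$$
At all remaining profiles, let $z=0$. Then $\lambda\cdot z\le0$ on $A$.

Moreover, (3) holds with "$\le$" for every action outside the support. In the two displayed cases, this is because $H$ is large. For a frozen player, it follows from admissibility. If $c_j<0$, it follows from $c_ju_j(s,a_j,\alpha_{-j})\ge k_s(\alpha,\lambda)=c_j\gamma_j$.

Lemmas 3 and 4 now hold for all action profiles. Let the players continue to follow (11) after every history. The promises are then their continuation payoffs, and no one-shot deviation is profitable. So every compact subset of the relative interior of $Q'$ lies in $E'_\delta(s)$ for large $\delta$. Hence $E'_\delta(s)\to Q'$, which completes the proof of Theorem 2. ∎

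### A.2 Proof of Theorem 3

#### A.2.1 The Game

**Actions.** Players 4 and 5 each choose a mode and a number from the list
$$(\text{rest},0),\quad(\text{rest},2),\quad(\text{advance},1),\quad(\text{advance},2),\quad(\text{reset},2).$$
Their numbers are denoted $q_4$ and $q_5$. The modes advance and reset are called *active*. The *mode of the period* is the one chosen by player 4.

Player 6 chooses $d\in\{0,1\}$. Players 1, 2 and 3 each either comply or object. Player 1 has two objections (I, II), player 2 has three (I, II, III), and player 3 has one.

**States and Transitions.** Fix $M\ge3/(2\varepsilon)$. The state is $s\in\{-M,M\}$. After action profile $a$, the next state is $M$ with probability $\frac12+\frac{p(a)}{2M}$, so its mean is $p(a)$. The function $p$ is given in the table below. Since $|p|\le3$, every transition probability is within $\varepsilon$ of $1/2$.

**Payoffs of Players 1 and 2.** Player 1 receives $s+f(a)$, and player 2 receives $-s-f(a)$.

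| Mode of the period | Players 1 and 2 | $f$ | $p$ |
|---|---|---|---|
| rest | any actions | $q_4$ | $-q_4$ |
| advance | both comply | $0$ | $0$ |
| reset | both comply | $1$ | $0$ |
| active | 1 uses objection I, 2 complies | $q_4$ | $0$ |
| active | 1 uses objection II, 2 complies | $q_5$ | $0$ |
| active | 2 uses objection I, 1 complies | $q_5$ | $-2$ |
| active | 2 uses objection II, 1 complies | $q_4+d$ | $-3$ |
| active | 2 uses objection III, 1 complies | $q_4-d$ | $-1$ |
| active | both object | $0$ | $0$ |

**Payoffs of the Other Players.**

- Player 3 receives 0 in mode rest. If he complies, he receives $(1-d)(4+q_4q_5)$ in mode advance and $5-8d$ in mode reset. If he objects in an active mode, he receives $4-d\,q_4q_5$.
- Each of players 4 and 5 receives $-1$ if his own mode is active and either the other's mode differs from his or one of players 1, 2, 3 objects. Otherwise he receives 0.
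- Player 6 receives 1 if the mode of the period is active, and 0 otherwise.

#### A.2.2 Preliminaries

The game does not depend on $\delta$. For a given $\delta$, let $g=f+\delta p$. Under any strategy profile, define
$$x_t=\mathbb E\Big[\sum_{\tau\ge t}\delta^{\tau-t}g(a_\tau)\ \Big|\ h_t\Big],\qquad y_t=\mathbb E\Big[\sum_{\tau\ge t}\delta^{\tau-t}u_3(a_\tau)\ \Big|\ h_t\Big].$$
Since $s_{\tau+1}$ has conditional mean $p(a_\tau)$, player 1's unnormalized continuation payoff is $s_t+x_t$. So players 1 and 2 have the same incentives as if their stage payoffs were $g$ and $-g$.

Always using objection I gives player 1 at least 0 per period in these units. It gives player 2 at least $-2(1-\delta)$ per period. Always objecting gives player 3 at least 0. From any history, these three players can therefore secure the discounted sums
$$0,\qquad-2,\qquad0.\tag{12}$$

Fix a Nash equilibrium. The statements in the next two lemmas hold almost surely on the path. Bars denote expectations under the mixed profile played at $h_t$.

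**Lemma 5.** *At each history, player 4's mode is deterministic. If it is active, then player 5 uses the same mode, players 1, 2 and 3 comply, and*
$$x_t=\bar q_4=\bar q_5\in[1,2],\qquad\bar d=\delta,\qquad y_t\ge4-\delta x_t^2.$$

*Proof.* Players 4 and 5 never receive more than 0, and each can secure 0 by resting. So they receive 0 in every period.

Suppose that player 4 uses an active mode with positive probability. Mixtures are independent, so player 5 must use that mode, and players 1, 2, 3 must comply, with probability one. Applying the same argument to player 5 shows that player 4 uses that mode with probability one.

At such a history, each of players 1, 2, 3 could object and then secure his payoff in (12). For player 1, this gives
$$x_t\ge\bar q_4,\qquad x_t\ge\bar q_5.$$
For player 2, it gives
$$x_t\le\bar q_5,\qquad x_t\le\bar q_4+\bar d-\delta,\qquad x_t\le\bar q_4-\bar d+\delta.$$
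Together these force $x_t=\bar q_4=\bar q_5$ and $\bar d=\delta$. The numbers in active modes are 1 or 2, so $x_t\in[1,2]$. For player 3, independence gives $y_t\ge4-\bar d\,\bar q_4\bar q_5=4-\delta x_t^2$. ∎

**Lemma 6.** *If period $t$ is active, so is period $t+1$. In mode advance, $x_{t+1}=x_t/\delta$. In mode reset, $x_t=2$ and $x_{t+1}=1/\delta$.*

*Proof.* Let $\phi_t=4-\delta x_t^2-y_t$. Let $x'$ and $y'$ be the expectations of $x_{t+1}$ and $y_{t+1}$ given $h_t$, and let $\phi'=4-\delta(x')^2-y'$. Then
$$\phi'=\mathbb E[\phi_{t+1}\mid h_t]+\delta\operatorname{Var}(x_{t+1}\mid h_t).\tag{13}$$
By Lemma 5, there are three cases.

*Advance.* Here $x_t=\delta x'$ and $y_t=(1-\delta)(4+x_t^2)+\delta y'$. So $\phi_t=4\delta-x_t^2-\delta y'=\delta\phi'$.

*Reset.* Here $2=x_t=1+\delta x'$ and $y_t=5-8\delta+\delta y'$. So $\phi_t=4\delta-1-\delta y'=\delta\phi'$.

*Rest.* Here $x_t=(1-\delta)\bar q_4+\delta x'$ and $y_t=\delta y'$. By convexity of the square, and since $0\le\bar q_4\le2$,
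$$\phi_t\ge(1-\delta)(4-\delta\bar q_4^2)+\delta\phi'>\delta\phi'.$$

In all cases $\phi_t\ge\delta\,\mathbb E[\phi_{t+1}\mid h_t]$. The process $\phi_t$ is bounded, so iterating gives $\phi_t\ge0$. It follows that $\phi'\ge0$, and that $\phi_t>0$ in every period of rest.

In an active period, Lemma 5 gives $\phi_t\le0$. Hence $\phi'=0$, and both terms on the right of (13) vanish. Since $\phi_{t+1}=0$, period $t+1$ is active. Since the variance is zero, $x_{t+1}=x'$, which has the stated value. ∎

#### A.2.3 Completing the Proof

**Other Discount Factors.** Suppose that some Nash equilibrium gives player 6 a positive payoff. Then an active period occurs with positive probability. By Lemmas 5 and 6, all later periods are active, and $x_t$ remains in $[1,2]$.

Each advance multiplies $x_t$ by $1/\delta$, so resets occur infinitely often. After a reset, $x_t$ takes the values $\delta^{-1},\delta^{-2},\dots$ until the next reset, at which it equals 2. Hence $\delta^N=1/2$ for some $N\ge1$. This proves the second statement.

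**Discount Factors with $\delta^N=1/2$.** Let play cycle through phases $k=1,\dots,N$, and write
$$x^k=\delta^{-k},\qquad y^k=4-\delta(x^k)^2.$$
In phase $k<N$, players 4 and 5 use mode advance and independently choose numbers in $\{1,2\}$ with mean $x^k$. In phase $N$, they use mode reset. Players 1, 2 and 3 comply, and player 6 chooses $d=1$ with probability $\delta$.

If player 2 objects, players 4 and 5 switch to $(\text{rest},2)$ forever. If player 2 complies but player 1 or 3 objects, they switch to $(\text{rest},0)$ forever. The other players' actions after a switch are arbitrary. All other deviations are ignored.

For $k<N$, we have
$$x^k=\delta x^{k+1},\qquad y^k=(1-\delta)\big(4+(x^k)^2\big)+\delta y^{k+1}.$$
Also $x^N=1+\delta x^1$ and $y^N=5-8\delta+\delta y^1$. So $(x^k,y^k)$ is the value of $(x_t,y_t)$ in phase $k$.

After an objection by one of players 1, 2, 3 alone, the objector's continuation payoff is the one in (12). Substituting $\bar q_4=\bar q_5=x^k$ and $\bar d=\delta$ shows that each objection yields exactly his equilibrium payoff: $x^k$, $-x^k$ or $y^k$. After a switch, these three players cannot affect payoffs or transitions.

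Players 4 and 5 receive 0, their highest payoff, in every continuation. Player 6 affects neither his current payoff nor his continuation payoff. So no one-shot deviation is profitable, and the profile is subgame perfect. Every period on the path is active, so player 6 receives 1. This proves the first statement.

Both sets of discount factors accumulate at 1. Player 6's highest equilibrium payoff therefore has no limit, under either solution concept, and neither payoff set converges. ∎

### A.3 Proof of Observations 1 and 2

**Observation 1.** If $Q(X_1)=V^*$, then $X_2=X_1$ and $Q^*=V^*$. Conversely, (8) gives $E_\delta\subseteq Q(X_1)\subseteq V^*$. Since $Q(X_1)$ is closed, $E_\delta\to V^*$ implies $Q(X_1)=V^*$. ∎

**Observation 2.** The set $\mathcal A(X^*)$ is defined by polynomial equations and inequalities. By the theorems of Carathéodory and Tarski–Seidenberg, $F(X^*)$ is semi-algebraic. The set $Q^*$ is its intersection with finitely many half-spaces.

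For the converse, I use Proposition 1 of Vigeral and Viossat (2016), obtained independently by Levy (2016):

> *For every nonempty compact semi-algebraic set $C'\subseteq[0,1]^k$, there is a finite game with two actions per player whose set of Nash equilibria projects onto $C'$ in the first $k$ coordinates.*

Here each action set is $\{0,1\}$, and a mixed action is identified with its mean. Choose $D>0$ with $C\subseteq[-D,D]^k$, and let $G$ be such a game for $C'=\{x:(2Dx_l-D)_{l\le k}\in C\}$. Let $\psi_j(a_{-j})$ be player $j$'s gain in $G$ from choosing 1 instead of 0.

Form a new game by giving each player $j$ of $G$ a twin $j'$ with actions $\{0,1\}$. Player $j$ receives $(a_j-a_{j'})\psi_j(a_{-j})$, where $a_{-j}$ lists the actions of the other original players. His twin receives the negative of this amount. Finally, add $k$ players with no choices, the $l$-th of whom receives $2Da_l-D$.

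Each of $j$ and $j'$ can secure 0 in every period by copying the other's mixture. Their payoffs sum to 0, so their continuation payoffs are 0 on the path of any Nash equilibrium. By (4) and (5), player $j$ then plays a static best reply. This means that he plays a best reply in $G$.

The original players therefore play an equilibrium of $G$ in every period on the path, and the expected stage payoff lies in $\{0\}\times C$. This set is closed and convex, so it contains $E_\delta$.

Conversely, any equilibrium of $G$ becomes a static equilibrium of the new game when each twin uses the same mixture as his original. Repeating these equilibria attains every point of $\{0\}\times C$. ∎
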